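# Rationality of cominuscule Gromov–Witten varieties by elementary transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaput and Perrin proved, case by case, that the general three-point Gromov–Witten variety of a cominuscule variety is rational in every degree. We give a short proof that treats all types and all degrees at once. It works for any number of points on a fixed domain, and it shows that every irreducible component of the space of morphisms through those points is rational, even when the points are in special position. We also recover the "quantum equals classical" formula in equivariant K-theory.

## 1. Introduction

We work over $\mathbb C$, and "rational" includes "irreducible". Let $X=G/P$ be a *cominuscule variety*: $G$ is simple and adjoint, and $P$ is the maximal parabolic subgroup attached to a simple root $\gamma$ with coefficient $1$ in the highest root. Every minuscule variety can also be written in this form.

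For $d\ge0$, let $M_d=\overline M_{0,3}(X,d)$ and let $\mathrm{ev}:M_d\to X^3$ be the evaluation map. Put
$$X_d^{(3)}=\mathrm{ev}(M_d),\qquad GW_d(x_1,x_2,x_3)=\mathrm{ev}^{-1}(x_1,x_2,x_3).$$

**Theorem A** (Chaput–Perrin [CP, Theorem 0.2]). *For every cominuscule $X$, every $d\geq 0$, and a general point $(x_1,x_2,x_3)$ of $X_d^{(3)}$, the variety $GW_d(x_1,x_2,x_3)$ is rational.*

### Previous work

Let $r$ be the least degree of a rational curve through two general points of $X$. For $d\le r$ the variety in Theorem A is a point, by Buch–Kresch–Tamvakis [BKT] and Chaput–Manivel–Perrin [CMP]. Buch and Mihalcea [BM] treated Grassmannians. There they also allowed any number of general points, with a fixed general marked domain.

Chaput and Perrin settled the remaining cases using the classification. They use projections from osculating spaces for one family of varieties, and vector bundles over smaller homogeneous spaces for another. Further arguments handle spinor varieties in intermediate degrees and cubics on the Cayley plane.

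I know of no other proof of the full theorem. Buch, Chaput, Mihalcea and Perrin give a short argument for *unirationality* in some cases, and note that it does not apply to Lagrangian Grassmannians [BCMP1, Remark 3.4]. Their later type-uniform treatment [BCMP2, §5] covers $d\le r$ and refers to [BM, CP] for larger degrees.

### What is new

We prove Theorem A without the classification, without distinguishing degrees, and without any previously known case of it. It follows from a stronger statement, which to my knowledge is new in this generality. Write $\mathrm{Mor}_d$ for the variety of morphisms $\mathbb P^1\to X$ of degree $d$.

**Theorem B.** *Let $X$ be cominuscule, let $d,n\ge0$, and let $t_1,\dots,t_n\in\mathbb P^1$ be distinct. Consider the map*
$$\mathrm{Mor}_d\to X^n,\qquad f\mapsto (f(t_1),\dots,f(t_n)).$$

*(a) Every irreducible component of every fibre is rational.*

*(b) The fibre over a general point of the closure of the image is irreducible, and hence rational.*

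We regard maps as sections of $X$-bundles over $\mathbb P^1$ whose structure group is a torus, and we alternate two observations.

1. Automorphisms of the bundle make an irreducible space of sections birational to the product of a Schubert cell and a space of sections through one point.
2. After an elementary transformation, the sections through one point form an open set of *unconstrained* sections of another such bundle.

Rationality then follows by induction on dimension.

Each observation has precedents. Trivialising an equivariant map over a Schubert cell is the method of [BCMP1, Propositions 2.2 and 2.3]. Twisting by a coweight underlies the Seidel representation [Se] and Belkale's transformation formulas [Be]. Hassett and Tschinkel [HT] apply elementary transformations to sections of quadric surface fibrations. The new point is that the two observations together give an induction.

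Theorems A and B are proved in Section 3. Section 4 derives the K-theoretic application [CP, Theorem 0.3]. No result of [CP] is used.

## 2. Standard facts

Parameter spaces and fibres are given their reduced structure. This loses nothing in Theorem A, since general fibres of a morphism of varieties are reduced in characteristic zero.

Fix a maximal torus $T\subset P$, and write $\mathfrak g_\alpha$ for the root spaces. We need two facts about $X$.

**(F1) Bruhat cells** [Sp, Chapter 8]. Any choice of positive roots partitions $X$ into finitely many locally closed cells. Each cell $C$ contains a $T$-fixed point $x$. Moreover, there are positive roots $\alpha_1,\dots,\alpha_k$ such that, for any nonzero $e_j\in\mathfrak g_{\alpha_j}$, the map
$$\mathbb A^k\to C,\qquad (a_1,\dots,a_k)\mapsto \exp(a_1e_1)\cdots\exp(a_ke_k)\,x$$
is an isomorphism.

**(F2) Scaling.** Each $T$-fixed point $x\in X$ has an open neighbourhood $V$, isomorphic to a vector space with origin $x$, on which some cocharacter $\omega:\mathbb G_m\to T$ acts by $\omega(z)v=zv$.

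To see this at the base point, let $V$ be the sum of the root spaces not contained in $\operatorname{Lie}P$, embedded by $v\mapsto\exp(v)P$. Since $X$ is cominuscule, $\gamma$ has coefficient $-1$ in each of these roots. Take $\omega$ to be minus the fundamental coweight dual to $\gamma$. It is a cocharacter because $G$ is adjoint. The other fixed points are translates of the base point by $N_G(T)$.

This is the only use of the cominuscule hypothesis in Theorems A and B.

We also need three general facts.

**(F3)** The sections of a projective morphism $\mathcal X\to\mathbb P^1$ are represented by a disjoint union $\operatorname{Sec}(\mathcal X)$ of quasi-projective schemes [Gr].

**(F4)** For a morphism of varieties, the set of points whose fibre is nonempty and irreducible is constructible [EGA, 9.7.7].

**(F5)** The space $M_d$ is an irreducible projective variety with finite quotient singularities [FP, Th, KP]. Marking $0,1,\infty$ identifies $\mathrm{Mor}_d$ with a dense open subset of $M_d$.

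## 3. Proofs of Theorems A and B

A *split bundle* is a bundle $\mathcal X=E\times^TX\to\mathbb P^1$, where $E$ is a principal $T$-bundle. Equivalently, it is a Zariski locally trivial $X$-bundle given by transition functions with values in $T$. It is projective over $\mathbb P^1$, since its relative anticanonical bundle is relatively ample.

Each fibre $\mathcal X_t$ is identified with $X$ up to the action of $T$, so its $T$-fixed points are well defined. For the trivial bundle, $\operatorname{Sec}(\mathbb P^1\times X)=\coprod_d\mathrm{Mor}_d$.

**Lemma 1 (moving a point).** *Let $\mathcal X$ be a split bundle and let $t\in\mathbb P^1$. Then $\mathcal X_t$ has a finite partition into locally closed affine spaces, called cells, with the following property. Each cell $C$ contains a $T$-fixed point $x$, and there is an algebraic family $(g_c)_{c\in C}$ of automorphisms of $\mathcal X$ over $\mathbb P^1$ with*
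$$g_x=\mathrm{id},\qquad g_c(x)=c.$$

*Proof.* The degree of the line bundle $L_\alpha=E\times^T\mathfrak g_\alpha$ is a linear function of $\alpha$. This linear function lies in some closed Weyl chamber. We can therefore choose the positive roots so that $\deg L_\alpha\ge0$ for all $\alpha>0$. For each $\alpha>0$, choose a section $s_\alpha\in H^0(\mathbb P^1,L_\alpha)$ with $s_\alpha(t)\ne0$.

Any section $s$ of $L_\alpha$ defines an automorphism $\exp(s)$ of $\mathcal X$. In a trivialisation of $E$ it is $(p,y)\mapsto(p,\exp(s(p))y)$. These local formulas agree because $\exp$ is $T$-equivariant.

Apply (F1) to $\mathcal X_t$, with these positive roots and with $e_j=s_{\alpha_j}(t)$. If $c\in C$ has coordinates $(a_1,\dots,a_k)$, put
$$g_c=\exp(a_1s_{\alpha_1})\cdots\exp(a_ks_{\alpha_k}).\qquad\square$$

**Lemma 2 (removing a point condition).** *Let $\mathcal X$ be a split bundle and let $x\in\mathcal X_t$. There are a split bundle $\mathcal X'$ and an isomorphism $\mathcal X\cong\mathcal X'$ over $\mathbb P^1\setminus\{t\}$ which identifies*
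$$\{\sigma\in\operatorname{Sec}(\mathcal X):\sigma(t)=x\}$$
*with an open subset of $\operatorname{Sec}(\mathcal X')$.*

*Proof.* After applying an automorphism from Lemma 1, we may assume that $x$ is $T$-fixed. Trivialise $E$ over an open neighbourhood $U$ of $t$ that carries a regular function $z$ with divisor $t$. Take $V$ and $\omega$ as in (F2). Define $\mathcal X'$ by gluing $U\times X$ to $\mathcal X|_{\mathbb P^1\setminus\{t\}}$ along the map
$$(U\setminus\{t\})\times X\longrightarrow\mathcal X|_{U\setminus\{t\}},\qquad(p,y)\longmapsto\bigl(p,\omega(z(p))\,y\bigr).$$
This is a split bundle. On $V$, the gluing map is multiplication by $z$.

We claim that the sections of $\mathcal X$ through $x$ correspond to the sections $\sigma'$ of $\mathcal X'$ satisfying the open condition $\sigma'(t)\in V$. We check this for families parametrised by an arbitrary variety $A$.

A family of sections through $x$ is given, near $A\times\{t\}$, by a regular $V$-valued function $h$ that vanishes along $A\times\{t\}=\{z=0\}$. So $h/z$ is regular there. It extends the family, restricted to $\mathbb P^1\setminus\{t\}$, to a family of sections of $\mathcal X'$ with values in $V$ at $t$.

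Conversely, such a family of sections of $\mathcal X'$ is given near $A\times\{t\}$ by a regular $V$-valued function $h'$. Then $zh'$ extends its restriction to a family of sections of $\mathcal X$ through $x$. The two constructions are mutually inverse and commute with base change. $\square$

For $X=\mathbb P^1$, this is the classical elementary transformation of a ruled surface at $x$.

**Lemma 3 (the inductive step).** *Let $\mathcal X$ be a split bundle, let $S$ be an irreducible open subset of $\operatorname{Sec}(\mathcal X)$, and let $t\in\mathbb P^1$. Let $C\subset\mathcal X_t$ be the cell that contains $\sigma(t)$ for general $\sigma\in S$. Suppose that $c\in C$ and that*
$$S_c=\{\sigma\in S:\sigma(t)=c\}$$
*is nonempty. Then $S_c$ is irreducible, and $S$ is birational to $C\times S_c$. Moreover, Lemma 2 identifies $S_c$ with an open subset of $\operatorname{Sec}(\mathcal X')$ for a split bundle $\mathcal X'$.*

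*Proof.* The closure $K$ of $S$ is an irreducible component of $\operatorname{Sec}(\mathcal X)$, and it is the only component that meets $S$. Let $\Sigma$ be the complement in $K$ of all the other components. Then $\Sigma$ is irreducible and contains $S$ as an open subset.

Take $x$ and $(g_b)_{b\in C}$ from Lemma 1. The automorphisms $g_b$ act on $\operatorname{Sec}(\mathcal X)$ and permute its components. The image of $C\times K$ under $(b,\sigma)\mapsto g_b\sigma$ is irreducible and contains $K$, so it equals $K$. Hence each $g_b$ preserves $K$, and therefore $\Sigma$.

Writing $\Sigma_b=\{\sigma\in\Sigma:\sigma(t)=b\}$, we obtain an isomorphism
$$C\times\Sigma_x\xrightarrow{\ \sim\ }\{\sigma\in\Sigma:\sigma(t)\in C\},\qquad(b,\sigma)\mapsto g_b\sigma,$$
with inverse $\sigma\mapsto(\sigma(t),\,g_{\sigma(t)}^{-1}\sigma)$. The target is locally closed and dense in $\Sigma$, so it is open and irreducible. Thus $\Sigma_x$ is irreducible, and $S$ is birational to $C\times\Sigma_x$.

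Since $S_c$ is a nonempty open subset of $\Sigma_c=g_c\Sigma_x$, the first two assertions follow. The last holds because $S_c$ is open in the space of all sections through $c$. $\square$

**Proposition 4.** *Let $\mathcal X$ be a split bundle and let $S$ be an irreducible open subset of $\operatorname{Sec}(\mathcal X)$.*

*(a) $S$ is rational.*

*(b) Let $t_1,\dots,t_n\in\mathbb P^1$ be distinct. The fibre of the evaluation map $\varepsilon:S\to\prod_i\mathcal X_{t_i}$ over a general point of $\overline{\varepsilon(S)}$ is irreducible.*

*Proof.* (a) We use induction on $\dim S$, for all split bundles at once. If $\dim S=0$, then $S$ is a point.

Otherwise $S$ contains two distinct sections. Choose a point $t$ at which they differ. Evaluation at $t$ is nonconstant on $S$, so the cell $C$ in Lemma 3 has positive dimension. Hence $S$ is birational to $C\times S_c$ with $\dim S_c<\dim S$. Now $S_c$ is an irreducible open subset of $\operatorname{Sec}(\mathcal X')$, so it is rational by induction. Since $C$ is an affine space, $S$ is rational.

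(b) Call $\sigma\in S$ *good* if the fibre of $\varepsilon$ through $\sigma$ is irreducible. We show by induction on $n$ that good sections are dense in $S$. This is clear for $n=0$.

For $n>0$, apply Lemma 3 at $t_1$. Each nonempty $S_c$ with $c\in C$ is an irreducible open subset of some $\operatorname{Sec}(\mathcal X')$. This identification respects evaluation at $t_2,\dots,t_n$, because it comes from an isomorphism of bundles away from $t_1$. By induction, good sections are dense in each such $S_c$. The union of these $S_c$ is dense in $S$, which proves the claim.

The points with nonempty irreducible fibre are therefore dense in $\overline{\varepsilon(S)}$. They form a constructible set by (F4), so this set contains a dense open subset. $\square$

**Proof of Theorem B.** Start with the trivial bundle and apply Lemma 2 successively at $t_1,\dots,t_n$. This identifies any fibre of $\mathrm{Mor}_d\to X^n$ with an open subset of $\operatorname{Sec}(\mathcal X')$ for some split bundle $\mathcal X'$. Removing from one component of the fibre its intersections with the others leaves an irreducible open subset of $\operatorname{Sec}(\mathcal X')$. This subset is rational by Proposition 4(a), which proves (a).

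Part (b) is Proposition 4(b) for $S=\mathrm{Mor}_d$, which is irreducible by (F5). $\square$

**Proof of Theorem A.** Put $\delta=\dim M_d-\dim X_d^{(3)}$. Since $M_d$ is irreducible, every component of every fibre of $M_d\to X_d^{(3)}$ has dimension at least $\delta$. The boundary $M_d\setminus\mathrm{Mor}_d$ has smaller dimension than $M_d$, so its intersection with a general fibre is empty or has dimension less than $\delta$.

Thus $\mathrm{Mor}_d$ meets a general fibre in a dense open subset. That subset is rational by Theorem B with $(t_1,t_2,t_3)=(0,1,\infty)$. $\square$

## 4. The K-theoretic formula

In this section $G$ and $T$ may be replaced by the simply connected cover of $G$ and its maximal torus. For $\xi_1,\xi_2,\xi_3\in K_T(X)$, the equivariant K-theoretic Gromov–Witten invariant is
$$I_d^T(\xi_1,\xi_2,\xi_3)=\chi_{M_d}\bigl(\mathrm{ev}^*(\xi_1\boxtimes\xi_2\boxtimes\xi_3)\bigr).$$

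Given a parabolic subgroup $Q\subset G$ and a $Q$-stable Schubert variety $\Gamma\subset X$, put
$$Y_d=G/Q,\qquad Z_d=\{(gQ,x):x\in g\Gamma\},$$
with projections $p:Z_d\to X$ and $q:Z_d\to Y_d$. The choice of $(Q,\Gamma)$ is itself made case by case.

1. If $X=\mathrm{Gr}(k,N)$, then $Y_d$ is the variety of flags of dimensions $\max(k-d,0)$ and $\min(k+d,N)$. The variety $\Gamma$ consists of the $k$-planes between the two members of a flag.
2. If $d\le r$, then $\Gamma$ is the union of the degree $d$ stable curves through two points whose least connecting degree is $d$, and $Q$ is its stabiliser [CMP].
3. If $X=E_6/P_1$ and $d=3$, then $Q=P_4$, and $\Gamma$ is the six-dimensional $Q$-stable Schubert variety, described below.
4. In all other cases $Q=G$ and $\Gamma=X$.

**Corollary C** ([CP, Theorem 0.3]). *For every cominuscule $X$ and every $d\ge0$,*
$$I_d^T(\xi_1,\xi_2,\xi_3)=\chi_{Y_d}(q_*p^*\xi_1\cdot q_*p^*\xi_2\cdot q_*p^*\xi_3).\tag{$*$}$$

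In cases 1 and 2, $(*)$ is an earlier theorem of Buch and Mihalcea [BM, Theorem 4.2 and §7]. We deduce cases 3 and 4, which are the contribution of [CP], from Theorem A.

Following [BM], we use a consequence of a theorem of Kollár [BM, Theorem 3.1]: *a surjective equivariant morphism of projective varieties with rational singularities, whose general fibre is rational, pushes $[\mathcal O]$ forward to $[\mathcal O]$ in equivariant K-theory.*

Let $Z^{(3)}=Z_d\times_{Y_d}Z_d\times_{Y_d}Z_d$, and let $e:Z^{(3)}\to X^3$ be the projection.

**Lemma 5.** *If $e$ is birational onto $X_d^{(3)}$, then $(*)$ holds.*

*Proof.* The variety $M_d$ has rational singularities by (F5). So does $Z^{(3)}$, because it is a locally trivial $\Gamma^3$-bundle over $Y_d$ and Schubert varieties have rational singularities.

Let $\widetilde M$ be an equivariant projective resolution of the graph of $e^{-1}\circ\mathrm{ev}:M_d\dashrightarrow Z^{(3)}$. The map $\widetilde M\to M_d$ is birational. The general fibre of $\widetilde M\to Z^{(3)}$ is birational to a general fibre of $M_d\to X_d^{(3)}$, so it is rational by Theorem A. Both maps therefore push $[\mathcal O]$ to $[\mathcal O]$, and the projection formula gives
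$$I_d^T(\xi_1,\xi_2,\xi_3)=\chi_{Z^{(3)}}\bigl(e^*(\xi_1\boxtimes\xi_2\boxtimes\xi_3)\bigr).$$
Since $q$ is flat and proper, the Künneth formula over $Y_d$ turns this into $(*)$. $\square$

It remains to check the hypothesis of Lemma 5. Note that $X_d^{(3)}\subset X_{d+1}^{(3)}$, as one can attach a line to a stable map.

### Case 4

Here $X$ is not a Grassmannian, $d>r$, and we must show that $X_d^{(3)}=X^3$.

For quadrics, Lagrangian Grassmannians, $\mathrm{OG}(2m,4m)$ and $E_7/P_7$, this already holds in degree $r$ [BKT, CMP]. For $E_6/P_1$ we have $r=2$ and $d\ge4$, and a chain of two conics joins any three points.

For $X=\mathrm{OG}(2m+1,4m+2)$ we have $r=m$. Let $x_1,x_2,x_3\in X$ be general, so that $\ell=x_1\cap x_2$ has dimension one. The points of $X$ containing $\ell$ form a copy of $\mathrm{OG}(2m,4m)$, in which any three points lie on a stable curve of degree $m$.

Choose $H\subset x_3\cap\ell^\perp$ of codimension two in $x_3$, and choose $x_3'\in X$ containing the isotropic space $H+\ell$. Then $x_1,x_2,x_3'$ lie on a stable curve of degree $m$. The points of $X$ containing $H$ form a line joining $x_3'$ to $x_3$. Hence $X^{(3)}_{m+1}=X^3$.

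### Case 3

We use the standard model of the 27-dimensional representation of $E_6$ (see [KMRT, §39] and [SV, Chapter 7]). It is the space $J$ of triples of $3\times3$ matrices, with invariant cubic form
$$\Phi(A_1,A_2,A_3)=\det A_1+\det A_2+\det A_3-\operatorname{tr}(A_1A_2A_3).$$
The Cayley plane, of dimension 16, is $X=\{[x]\in\mathbb P(J):d\Phi_x=0\}$. Put
$$x\times y=d\Phi_{x+y}-d\Phi_x-d\Phi_y\in J^*,\qquad\tau(x,y,z)=\langle x\times y,z\rangle.$$
Then $\tau$ is a nonzero symmetric trilinear form, and $x\times x=0$ for $[x]\in X$.

Grade $J$ by the one-parameter subgroup
$$(A_1,A_2,A_3)\mapsto(A_1h,\,h^{-1}A_2,\,A_3),\qquad h=\operatorname{diag}(s,s,s^{-2}).$$
The semisimple part of its centraliser is isogenous to $SL_3\times SL_3\times SL_2$. So the associated parabolic subgroup $Q$, which preserves the subspaces $J_{\ge k}$, is of type $P_4$, and $\dim G/Q=29$.

The space $J_{\ge1}$ consists of the triples in which $A_1$ has columns $(u,v,0)$, $A_2$ has rows $(0,0,w)$, and $A_3=0$. Write such a triple as $(u,v,w)$. The annihilator $\Lambda\subset J^*$ of $J_{\ge-1}$ consists of the linear forms in the third column of $A_1$. It is $Q$-stable, and the determinant identifies it with $\bigwedge^2\mathbb C^3$. Differentiating $\Phi$ gives
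$$d\Phi_{(u,v,w)}=u\wedge v\in\Lambda.$$
Thus $\Gamma=X\cap\mathbb P(J_{\ge1})=\{u\wedge v=0\}$ is irreducible, $Q$-stable and of dimension 6. In particular, $\dim Z^{(3)}=29+18=47$.

Three general points of $\Gamma$ have representatives $x_i=(u_i,s_iu_i,w_i)$, where the $u_i$ form a basis of $\mathbb C^3$ and the scalars $s_i$ are distinct.

*The map $e$ is birational onto its image.* The products $x_i\times x_j=(s_j-s_i)\,u_i\wedge u_j$ span $\Lambda$. If the three points also lie in $g\Gamma$, these products lie in $g\Lambda$, so $g\Lambda=\Lambda$. Since $Q$ is a maximal parabolic subgroup and $J^*$ is irreducible, this forces $g\in Q$. Hence $e$ is generically injective.

*The image of $e$ lies in $X_3^{(3)}$.* Choose polynomials $u(s),w(s)$ of degree at most 2 with $u(s_i)=u_i$ and $w(s_i)=w_i$. Then $s\mapsto(u(s),su(s),w(s))$ defines a curve of degree at most 3 in $\Gamma$ through the three points.

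*We have $X_3^{(3)}\ne X^3$.* Lift a morphism $\mathbb P^1\to X$ of degree 3 to a $J$-valued polynomial $f(s)$ of degree at most 3. The polynomial $f(s)\times f(s')$ is symmetric and vanishes for $s=s'$, so it is divisible by $(s-s')^2$. Therefore $\tau(f(s),f(s'),f(s''))$ is divisible by $(s-s')^2(s-s'')^2$. Its degree in $s$ is at most 3, so it is zero. By (F5), $\tau$ vanishes on $X_3^{(3)}$. It does not vanish on $X^3$, because $X$ spans $\mathbb P(J)$.

So $X_3^{(3)}$ is irreducible of dimension at most 47, and it contains the closed 47-dimensional image of $e$. The two coincide, and Lemma 5 applies. This proves Corollary C. $\square$
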